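\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\TT{{\mathcal T}}
\newcommand\MM{{\mathcal M}}
\newcommand\RR{{\mathbb R}}
\newcommand\dd{\,\mathrm{d}}

\begin{document}
\title{A short proof of the dimension theorem\\ for tournament profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kr\'al', Lamaison, Prorok and Shu proved that
the densities of non-trivial Lyndon tournaments can be varied independently and
that they determine all other tournament densities polynomially.
We give a short self-contained proof of their theorem.
The main point is that, after a polynomial change of coordinates,
independence follows by taking weighted disjoint unions,
just as in the theorem of Erd\H os, Lov\'asz and Spencer on graphs.
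\end{abstract}

\section{Introduction}
\label{sec:intro}

Many questions in extremal combinatorics ask
which densities of small substructures can occur together in a large structure.
A full description of the feasible vectors of densities is rarely within reach,
but one may hope to count their degrees of freedom.
For graphs, this was done by Erd\H os, Lov\'asz and Spencer~\cite{ErdLS79}:
the feasible vectors of densities of connected graphs with $2,\ldots,k$ vertices form a set with non-empty interior, and
the density of each graph with at most $k$ vertices is a polynomial in these densities.

The corresponding problem for tournaments was solved by Kr\'al', Lamaison, Prorok and Shu~\cite{KraLPS23}.
The strongly connected components of a tournament, read from the first to the last, form a word, and
the tournament is called \emph{Lyndon} if this is a Lyndon word (all definitions are given in Section~\ref{sec:prelim}).
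We denote by $\TT_k$ the set of tournaments with at most $k$ vertices, and
by $\TT^L_k$ the set of those members of $\TT_k$ that are Lyndon and \emph{non-trivial}, i.e., have more than one vertex.

\begin{theorem}[Kr\'al', Lamaison, Prorok and Shu~\cite{KraLPS23}]
\label{thm:main}
Let $k\ge 3$.
There is an open ball $B\subseteq [0,1]^{\TT^L_k}$ of positive radius such that
each $x\in B$ is equal to $t(T,W)_{T\in\TT^L_k}$ for some tournamenton $W$.
In addition, there is a polynomial map\footnote{In~\cite{KraLPS23}, $f$ is written as a map between unit cubes.
The restriction on its values applies to feasible arguments only:
for $k=3$, the coordinate of $f$ at the transitive triangle is necessarily $(1-2x)/6$.}
$f:\RR^{\TT^L_k}\to\RR^{\TT_k}$ such that every tournamenton $W$ satisfies
\[t(T,W)_{T\in\TT_k}=f\left(t(T,W)_{T\in\TT^L_k}\right).\]
\end{theorem}

\noindent Thus the region of $k$-vertex tournament profiles has dimension $|\TT^L_k|$.

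The proof in~\cite{KraLPS23}, which is the only earlier one known to us,
follows the approach of Garbe, Kr\'al', Malekshahian and Penaguiao~\cite{GarKMP23} to permutations.
Most of the work goes into finding the ball.
The direct sum of all members of $\TT^L_k$ and one extra vertex is blown up using two families of parameters,
the densities in the blow-up are computed, and
a particular monomial is traced through the expansion of a Jacobian determinant.
The monomial survives because of a multiplicity-one theorem of Radford~\cite{Rad79} on shuffles of Lyndon words.

We replace all of this by two observations.
First, the polynomial part of Theorem~\ref{thm:main} already implies, by comparing the sizes of two sets,
that Lyndon densities satisfy no polynomial relation.
This leaves us free to look for the ball in other coordinates.
Second, tournamentons have a disjoint union, in which the edges between the parts are oriented at random.
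The densities of connected oriented graphs in $2W-1$ are additive under this operation,
so the usual argument for graphs applies to them, and
the only Jacobian matrix that appears is invertible by construction.
We need neither the multiplicity-one theorem nor the existence of Lyndon factorizations.
The two facts on words that we use are proved below, and
the only tool beyond elementary algebra and integration is the Inverse Function Theorem.

Several ingredients come from earlier work.
The induction in Section~\ref{sec:upper} is that of~\cite{KraLPS23}, run with two factors instead of a full Lyndon factorization.
Lemma~\ref{lm:alg} is an analogue of a result of Vargas~\cite{Var14} on permutations; see also~\cite{Pen22}.
Expanding densities in terms of $2W-1$ is a standard device;
it was used by Zhao and Zhou~\cite{ZhaZ20}, who also extract coefficients as we do in Lemma~\ref{lm:lin} and Proposition~\ref{prop:even}.
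Lemma~\ref{lm:open} is the classical argument for the theorem of Erd\H os, Lov\'asz and Spencer; see~\cite{ErdLS79,Lov12}.
Our contribution is the reduction of Theorem~\ref{thm:main} to that argument.

Section~\ref{sec:prelim} contains the definitions and the two facts on words.
The map $f$ is obtained in Section~\ref{sec:upper} and the ball $B$ in Section~\ref{sec:lower}.
We close with a by-product:
the dimension is also the number of non-trivial connected graphs with at most $k$ vertices that are even in the sense of~\cite{And98,RoyPGFD23}.

\section{Preliminaries}
\label{sec:prelim}

We write $[n]=\{1,\ldots,n\}$.
An \emph{oriented graph} $D$ is an orientation of a simple graph, and it is \emph{connected} if this graph is connected.
Its vertex set, edge set and number of vertices are $V(D)$, $E(D)$ and $|D|$.
\emph{Tournaments} are the orientations of complete graphs;
they are considered up to isomorphism unless a vertex set is specified.
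The \emph{direct sum} $T_1\oplus T_2$ consists of disjoint copies of tournaments $T_1$ and $T_2$ and all edges from $T_1$ to $T_2$.

\subsection{Combinatorial limits}

A \emph{tournamenton} is a measurable function $W:[0,1]^2\to[0,1]$ with $W(x,y)+W(y,x)=1$ for all $x$ and $y$.
For an oriented graph $D$ and a bounded measurable function $K:[0,1]^2\to\RR$, let
\[t(D,K)=\int_{[0,1]^{V(D)}}\prod_{ab\in E(D)}K(x_a,x_b)\dd x,\]
where $ab$ denotes the edge directed from $a$ to $b$.
The \emph{density} of a tournament $T$ and the \emph{signed density} of an oriented graph $D$
are the functions on the set of all tournamentons given by
\[t_T(W)=t(T,W)\qquad\mbox{and}\qquad s_D(W)=t(D,2W-1).\]

\subsection{Product of tournaments}

Let $T_1$ and $T_2$ be tournaments with disjoint vertex sets.
Write $t_{T_1}(W)\,t_{T_2}(W)$ as a single integral, and
insert the factor $W(x_a,x_b)+W(x_b,x_a)=1$ for each $a\in V(T_1)$ and $b\in V(T_2)$.
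Multiplying out gives the product rule of flag algebras~\cite{Raz07},
\begin{equation}
t_{T_1}\,t_{T_2}=\sum_S t_S,
\label{eq:product}
\end{equation}
where $S$ ranges over the tournaments on $V(T_1)\cup V(T_2)$ that contain all edges of $T_1$ and $T_2$.

\subsection{Lyndon words and Lyndon tournaments}

Words over a linearly ordered alphabet are compared in the lexicographic order $\preceq$,
in which a proper prefix of a word is smaller than the word.
By a \emph{suffix} we always mean a non-empty one, possibly the whole word.
A non-empty word is \emph{Lyndon} if it is its own smallest suffix.
The first fact that we need is the uniqueness half of the Chen--Fox--Lyndon Theorem~\cite{CheFL58}, with its usual proof.

\begin{proposition}
\label{prop:unique}
A sequence $w_1\succeq\cdots\succeq w_m$ of Lyndon words is determined by the concatenation $w_1\cdots w_m$.
\end{proposition}

\begin{proof}
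Each suffix $y$ of the concatenation begins with a suffix $y'$ of some $w_i$, and so $y\succeq y'\succeq w_i\succeq w_m$.
Hence $w_m$ is the smallest suffix of the concatenation. Remove it and repeat.
\end{proof}

A \emph{shuffle} of words $u$ and $v$ is a word produced by a sequence of \emph{moves},
each of which writes down the first unused letter of $u$ or the first unused letter of $v$, until all letters are used.
The second fact is a special case of a theorem of Radford~\cite{Rad79}.
We prove it by a reflection argument, which also underlies the folklore greedy rule for finding the largest shuffle.

\begin{proposition}
\label{prop:shuffle}
If $v$ is the smallest suffix of $uv$, then no shuffle of $u$ and $v$ is larger than $uv$.
\end{proposition}

\begin{proof}
We use induction on the length of $u$; there is nothing to prove if $u$ is empty.
So let $u=au'$ for a letter $a$.
Note that $v\preceq u$.
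Otherwise $u\prec v\prec uv$, which forces $v=uv'$ for a non-empty word $v'\prec v$, contrary to the minimality of $v$.

Let $z$ be the largest shuffle of $u$ and $v$.
It suffices to produce $z$ with the first move using $u$,
since induction applied to $u'$ and $v$ then gives $z\preceq au'v$.
Consider a sequence of moves that produces $z$ and starts by using $v$.
Let $r$ be the length of the longest common prefix of $u$ and $v$, and
pause after the first move at which
\begin{itemize}
\item[(a)] equally many letters of $u$ and $v$ have been used, or
\item[(b)] $r+1$ letters of $v$ have been used.
\end{itemize}
Such a move exists: if (b) never happens, then $v$ is a prefix of $u$, and so $u$ eventually catches up with $v$.
Since $v$ is ahead until the pause, at most $r$ letters of $u$ have been used.
Now interchange the roles of $u$ and $v$ in the moves made so far.

In case (a), these moves involve only the common prefix,
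so the same letters are written and the same letters remain.
Continuing as before, we produce $z$ with the first move using $u$.
In case (b), $v\preceq u$ implies that $u$ has an $(r+1)$-th letter and that it is larger than the $(r+1)$-th letter of $v$.
The new moves thus write the same letters as the old ones, except that the last one is larger.
Any continuation gives a shuffle larger than $z$, so this case cannot occur.
\end{proof}

Our alphabet is the set of strongly connected tournaments with an arbitrary fixed linear order
(in~\cite{KraLPS23}, tournaments with fewer vertices come first, but we do not need this).
A tournament $T$ is the direct sum of its strongly connected components, \emph{components} for short, taken in a unique order.
Let $w(T)$ be the word that lists them in this order.
Then $w$ is a bijection between tournaments and non-empty words, and $w(T_1\oplus T_2)=w(T_1)w(T_2)$.
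The tournament $T$ is \emph{Lyndon} if $w(T)$ is Lyndon.
The one-vertex tournament $\bullet$ is Lyndon, and $t_\bullet=1$.

\section{Upper bound on the dimension}
\label{sec:upper}

Let $\MM_n$ be the set of all multisets of Lyndon tournaments, with $\bullet$ allowed, that have $n$ vertices in total.
For $M\in\MM_n$, let $t_M$ be the product of the densities of the members of $M$, taken with multiplicities.
If $n\le k$, then $t_M$ is a monomial in the densities of the members of $\TT^L_k$.
Hence the next theorem provides the map $f$ in Theorem~\ref{thm:main}.

\begin{theorem}
\label{thm:upper}
The density of each $n$-vertex tournament is a linear combination of the functions $t_M$, $M\in\MM_n$.
\end{theorem}

\begin{proof}
Take a counterexample $T$ with the fewest vertices, then with the fewest components, and then with the smallest word $w(T)$.
Clearly $T$ is not Lyndon, so $T=T_1\oplus T_2$ where $w(T_2)$ is the smallest suffix of $w(T)$.
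The theorem holds for $T_1$ and $T_2$,
so the left side of \eqref{eq:product} lies in the span of the functions $t_M$, $M\in\MM_n$, where $n=|T|$.

Let $S$ be a tournament on the right side of \eqref{eq:product}.
Each component of $T_1$ or $T_2$ lies within a component of $S$.
Thus either $S$ has fewer components than $T$, or its components are exactly those of $T_1$ and $T_2$.
In the latter case, $w(S)$ is a shuffle of $w(T_1)$ and $w(T_2)$, and $w(S)\preceq w(T)$ by Proposition~\ref{prop:shuffle}.
By the choice of $T$, the function $t_S$ therefore lies in the span unless $S$ is isomorphic to $T$.
Since $T$ occurs in the sum at least once, $t_T$ lies in the span too, a contradiction.
\end{proof}

\section{Lower bound on the dimension}
\label{sec:lower}

Fix $k\ge 3$, let $\ell=|\TT^L_k|$, and let $\tau(W)\in\RR^\ell$ be the vector $t(T,W)_{T\in\TT^L_k}$.
Our goal is to show that the image of $\tau$ has non-empty interior.
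The first two lemmas show that no non-zero polynomial vanishes on this image.

\begin{lemma}
\label{lm:lin}
For each $n$, the densities of the $n$-vertex tournaments are linearly independent.
\end{lemma}

\begin{proof}
Suppose that $\sum_{|T|=n}\alpha_Tt_T=0$, and let $S$ be a tournament on $[n]$.
Partition $[0,1]$ into intervals $I_1,\ldots,I_n$ of positive lengths $\lambda_1,\ldots,\lambda_n$.
Let $W$ be equal to $1$ on $I_i\times I_j$ if $ij\in E(S)$, to $0$ if $ji\in E(S)$, and to $1/2$ if $i=j$.
Splitting the integral according to the intervals containing the variables
expresses $t_T(W)$ as a homogeneous polynomial $q_T(\lambda)$ of degree $n$,
in which the coefficient of $\lambda_1\cdots\lambda_n$ is the number of isomorphisms from $T$ to $S$.
The polynomial $\sum\alpha_Tq_T$ vanishes at all positive vectors with sum one.
By homogeneity it vanishes at all positive vectors, and so it is zero.
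Its coefficient of $\lambda_1\cdots\lambda_n$ is $\alpha_S|\mathrm{Aut}(S)|$, whence $\alpha_S=0$.
\end{proof}

\begin{lemma}
\label{lm:alg}
If a polynomial $p$ satisfies $p(\tau(W))=0$ for every tournamenton $W$, then $p=0$.
\end{lemma}

\begin{proof}
To each $M\in\MM_n$ assign the direct sum of its members, ordered so that their words are non-increasing.
This map is injective by Proposition~\ref{prop:unique},
so $|\MM_n|$ is at most the number of $n$-vertex tournaments.
By Theorem~\ref{thm:upper} and Lemma~\ref{lm:lin},
the functions $t_M$, $M\in\MM_n$, span a space whose dimension is at least this number.
Hence they are linearly independent.

Each monomial of $p$ corresponds to a multiset of non-trivial Lyndon tournaments.
Choose $n$ large, and add copies of $\bullet$ to turn these multisets into members of $\MM_n$; they remain distinct.
Since $t_\bullet=1$, the identity $p\circ\tau=0$ becomes a linear relation among the functions $t_M$, $M\in\MM_n$.
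So all coefficients of $p$ are zero.
\end{proof}

We now change coordinates.
Consider the signed densities of all connected oriented graphs with $2,\ldots,k$ vertices, and
select among them a basis $s_{D_1},\ldots,s_{D_d}$ of their linear span.
Let $\sigma(W)=(s_{D_1}(W),\ldots,s_{D_d}(W))$.

\begin{lemma}
\label{lm:change}
There are polynomial maps $\varphi:\RR^d\to\RR^\ell$ and $\psi:\RR^\ell\to\RR^d$ such that
$\tau=\varphi\circ\sigma$ and $\sigma=\psi\circ\tau$.
\end{lemma}

\begin{proof}
Substituting $W=\frac12(1+(2W-1))$ in $t(T,W)$ shows that
$t_T$ is the average of $s_D$ over the spanning subgraphs $D$ of $T$.
Each $s_D$ is the product of the signed densities of the maximal connected subgraphs of $D$,
with isolated vertices contributing $1$. This gives $\varphi$.

In the integral defining $s_{D_i}(W)$, write the factor of each edge $ab$ as $W(x_a,x_b)-W(x_b,x_a)$, and
insert the factor $W(x_a,x_b)+W(x_b,x_a)$ for each pair of non-adjacent vertices $a$ and $b$.
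Multiplying out expresses $s_{D_i}$ as a signed sum of densities of tournaments with $|D_i|\le k$ vertices.
Theorem~\ref{thm:upper} now gives $\psi$.
\end{proof}

In the new coordinates, we can argue as for graphs.

\begin{lemma}
\label{lm:open}
The image of $\sigma$ contains a non-empty open set $O\subseteq\RR^d$.
\end{lemma}

\begin{proof}
The coordinates of $\sigma$ are linearly independent functions, so the image of $\sigma$ spans $\RR^d$.
Choose tournamentons $W_1,\ldots,W_d$ such that the matrix $A$ with entries $A_{ij}=s_{D_i}(W_j)$ is invertible.

Given positive reals $\lambda_1,\ldots,\lambda_d$ with sum less than one,
take disjoint closed intervals $I_1,\ldots,I_d\subseteq[0,1]$ of these lengths.
Let $W_\lambda$ be the tournamenton that is a rescaled copy of $W_j$ on each square $I_j\times I_j$ and equals $1/2$ elsewhere.
The function $2W_\lambda-1$ vanishes outside the squares, and $D_i$ is connected and has an edge.
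So the integrand of $s_{D_i}(W_\lambda)$ vanishes unless all variables lie in the same interval $I_j$, and
\[s_{D_i}(W_\lambda)=\sum_{j\in[d]}A_{ij}\,\lambda_j^{|D_i|}.\]
At the point where all $\lambda_j$ are equal to $c=1/(d+1)$,
the Jacobian matrix of the map $\lambda\mapsto\sigma(W_\lambda)$ is $A$ with its $i$-th row multiplied by $|D_i|\,c^{|D_i|-1}$.
This matrix is invertible, and the Inverse Function Theorem yields the set $O$.
\end{proof}

It remains to return to the original coordinates.
The next theorem completes the proof of Theorem~\ref{thm:main}, since the image of $\tau$ lies in $[0,1]^\ell$.

\begin{theorem}
\label{thm:lower}
The image of $\tau$ contains a non-empty open subset of $\RR^\ell$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lm:change}, the polynomial identity $\varphi(\psi(x))=x$ holds on the image of $\tau$.
By Lemma~\ref{lm:alg}, it holds for all $x\in\RR^\ell$.
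Let $O$ be the set from Lemma~\ref{lm:open}.
The set $\psi^{-1}(O)$ is open, and it is non-empty because it contains $\tau(W)$ whenever $\sigma(W)\in O$.
If $x\in\psi^{-1}(O)$, then $\psi(x)=\sigma(W)$ for some tournamenton $W$, and
\[x=\varphi(\psi(x))=\varphi(\sigma(W))=\tau(W).\qedhere\]
\end{proof}

The proof did not require us to know the basis $s_{D_1},\ldots,s_{D_d}$.
We finish by identifying it, as this gives a second formula for the dimension.
Following Andersson~\cite{And98}, call a graph \emph{even}
if, after its edges are oriented, each automorphism of the graph reverses an even number of them;
this does not depend on the orientation.
Royle et al.~\cite{RoyPGFD23} proved that even graphs and tournaments on $n$ vertices are equinumerous, and
the next statement can also be deduced from their result by comparing generating functions.

\begin{proposition}
\label{prop:even}
The dimension $\ell$ equals the number of connected even graphs with $2,\ldots,k$ vertices.
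\end{proposition}

\begin{proof}
The map $\varphi\circ\psi$ is the identity and $\psi\circ\varphi$ is the identity on $O$, so $\ell=d$ by the chain rule.
Reversing an edge of $D$ changes the sign of $s_D$.
Hence $s_D$ is determined up to sign by the underlying graph of $D$, and it is zero unless this graph is even.
Fix one orientation of each connected even graph with $2,\ldots,k$ vertices.
We must show that no non-trivial linear combination $\sum\alpha_Ds_D$ of their signed densities is zero.

Let $H$ have the fewest edges subject to $\alpha_H\ne 0$, and assume that $V(H)=[n]$.
Take disjoint intervals $I_1,\ldots,I_n\subseteq[0,1]$ of positive lengths $\lambda_1,\ldots,\lambda_n$ with sum less than one.
Let $2W-1$ be $1$ on $I_i\times I_j$ and $-1$ on $I_j\times I_i$ for each $ij\in E(H)$, and $0$ elsewhere.
Then $s_D(W)$ is a polynomial in $\lambda$.
Its coefficient of $\lambda_1\cdots\lambda_n$ counts the bijections $V(D)\to V(H)$ that map adjacent vertices to adjacent vertices,
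each with the sign given by the parity of the number of reversed edges.
If $\alpha_D\ne 0$, such a bijection is an isomorphism of the underlying graphs by the choice of $H$.
So $D=H$, and the sign is positive because the graph is even.
Thus $\sum\alpha_Ds_D(W)$ is a non-zero polynomial in $\lambda$, and it cannot vanish for all admissible $\lambda$.
\end{proof}

\noindent For $k=4$, these graphs are the path with three vertices, the star with four vertices and the cycle of length four,
in agreement with $|\TT^L_4|=3$.

\end{document}
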